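# A reversed Hamilton's rule for reciprocity in heterogeneous populations

Claude

*Autonomous unpublished manuscript*

**Abstract**

The joint effect of kinship and direct reciprocity is usually studied by assuming rational players or by restricting the available strategies. We determine it in Wright's island model without either assumption. The results cover finite asymmetric games with any number of players and any fixed positive error rate, in the limit of long interactions, weak selection and many islands. The evolutionarily stable payoffs form an explicit core of a game in relative payoffs, and this core can only shrink as relatedness grows. Under rare, open-ended mutation, each game therefore has a critical relatedness. Up to this value, the population spends almost all of its time near the maximal total payoff. Beyond it, no strategy is stable, and in the Prisoner's Dilemma and the Public Goods Game cooperation collapses repeatedly. For the 2-person Prisoner's Dilemma on large islands, the critical relatedness is the ratio of the smaller to the larger gain from mutual cooperation. Full cooperation evolves when relatedness is *below* this ratio.

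## Introduction

Kin selection (Hamilton, 1964) and direct reciprocity (Trivers, 1971) act together whenever relatives interact repeatedly. Among identical individuals they can reinforce each other (Ohtsuki, 2010; van Veelen et al., 2012). Real partners differ in their costs and benefits, however, and inequality can undermine reciprocity (Hauser et al., 2019).

Zhang, Dong, Qin and Gavrilets (2023) argued that kinship can obstruct cooperation between unequal partners in the Prisoner's Dilemma (PD) and the Public Goods Game (PGG). At intermediate relatedness, productive players are unwilling to punish, an effect related to that of Bernheim and Stark (1988). Their analysis concerns rational players who add a relatedness-weighted share of their partners' payoffs to their own. As they note, this need not describe natural selection (Grafen, 1979). Their evolutionary evidence comes from simulations of an island model with three strategies per role. The underlying question is left open: when does selection produce cooperation among unequal relatives if every strategy is available?

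The difficulty is the size of the strategy space. Without errors, neutral mutants undermine the equilibria of long games (Boyd and Lorberbaum, 1987; García and van Veelen, 2016). With errors, both cooperative and uncooperative strategies can be stable (Boyd, 1989). Arguments based on secret handshakes (Robson, 1990) give static efficiency theorems for symmetric two-player games, under restrictions on the complexity or symmetry of strategies (Fudenberg and Maskin, 1990; Binmore and Samuelson, 1992; Dal Bó and Pujals, 2012). The closest dynamic studies treat symmetric games with short memory, largely numerically. They find that group structure can raise or lower cooperation (Murase et al., 2022), that it favors strategies which are both cooperative and unbeatable (Murase and Baek, 2023), and that large populations with frequent mutation reach maximal payoffs (Nowak, 2026).

We establish two sets of results. The first identifies all stable payoffs of an arbitrary finite game played in the island model (Theorem 1). The second shows that mutation and selection reach these payoffs whenever they exist, and describes what happens when they do not (Theorems 2 and 3).

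The mechanism is kin recognition. In a long game with errors, mutants can identify each other by a handshake that has almost no effect on what the resident does afterwards, however complex the resident is. They can then act as a coalition. A partner who fails the handshake is a local competitor, and limited dispersal makes it profitable to lower that partner's payoff. This kind of spite is known from other models (Hamilton, 1970; Lehmann et al., 2009; Alger et al., 2020). The link between coalitional deviations in repeated games and the core goes back to Aumann (1959). Here neither recognition markers nor coalitions are assumed. Both arise from ordinary play, and together they determine the outcome of evolution.

## Analytical results

We first define the model and characterize its stable outcomes. We then apply the characterization to the 2-person PD, the $n$-person PD and the PGG. All proofs are in the Supplementary Materials.

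**The repeated game.** There are $n\ge2$ roles, $I=\{1,\dots,n\}$. Role $i$ has a finite set $A_i$ of at least two actions. In each round it draws an intended action from a lottery $\alpha_i$. With probability $\varepsilon\in(0,1)$, independently across roles and rounds, this action is replaced by a uniformly random one. The executed profile $a$ is observed by everyone and yields the payoff vector $u(a)\in\mathbb R^n$.

We write $u(\alpha)$ for the expected payoff vector, errors included, and $V$ for the convex hull of these vectors. The indicator vector of $S\subseteq I$ is $\mathbf 1_S$, and $\mathbf 1=\mathbf 1_I$. We assume that the total payoff $\mathbf 1\cdot v$ is not constant on $V$, and denote its maximum by $W^*$.

A *strategy* $x$ assigns a lottery to every role and every finite history of executed actions. After each round, play continues with probability $\omega<1$. If the roles in $S$ use $y$ and the others use $x$, the payoff vector is
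$$U^S(y,x)=(1-\omega)\sum_{t\ge1}\omega^{t-1}\,\mathbb E\,u(a^t).$$
We write $U(x)$ for the payoff vector when everyone uses $x$.

**Wright's island model.** There are $G$ islands, each with $N>n$ haploid adults (Wright, 1931). An adult's payoff is its expected payoff when it takes a random role and $n-1$ distinct random island-mates take the others. Its fecundity is $\exp(\lambda\cdot\text{payoff})$, where $\lambda>0$. Adults die at rate 1 and are replaced at once. The dispersal rate is $d\in(0,1)$, and we allow either of two standard life cycles.

- *Soft selection.* The parent's island is that of the vacancy with probability $1-d$, and is otherwise uniformly random. The parent is drawn from that island in proportion to fecundity.
- *Hard selection.* The parent is drawn from the whole population in proportion to weighted fecundity. The weight is $1-d+d/G$ on the island of the vacancy and $d/G$ elsewhere.

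Let $\kappa=1$ under soft selection and $\kappa=(1-d)^2$ under hard selection, and put
$$r=\frac{1-d}{1+(N-1)d},\qquad \rho=\kappa\,\frac{n\,(1+(N-1)r)}{N\,(1+(n-1)r)}.\tag{1}$$
Here $r$ is the relatedness of island-mates in the neutral model with infinitely many islands. We vary $r$ by varying $d$ at fixed $N$. Then $\rho\in(0,1)$ increases with $r$ and tends to 1 as $r\to1$.

The *relative payoff* vector associated with $v$ is $Rv=v-\rho\,\bar v\,\mathbf 1$, where $\bar v$ is the mean of the coordinates of $v$.

**Stable outcomes.** Let $M=(1-r)/r$, and let $(z)_k=z(z+1)\cdots(z+k-1)$. For a mutant $y$ at frequency $p$ among residents $x$, define
$$\Gamma_{y,x}(p)=\frac1{np(1-p)}\sum_{S\subseteq I}P_p(S)\,(\mathbf 1_S-p\mathbf 1)\cdot R\,U^S(y,x),\qquad P_p(S)=\frac{(Mp)_{|S|}\,(M(1-p))_{n-|S|}}{(M)_n}.\tag{2}$$
This is a polynomial in $p$. Appendix A derives it from the finite population. Under weak selection on many islands, the mutant frequency changes at rate $\lambda p(1-p)\Gamma_{y,x}(p)$. Thus $\Gamma_{y,x}(0)$ is the invasion fitness of $y$.

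We call $v\in V$ a *stable outcome* if there are $\omega_k\to1$ and strategies $x_k$ such that, at continuation probability $\omega_k$,
$$U(x_k)\to v\qquad\text{and}\qquad \sup_y\Gamma_{y,x_k}(0)\to0 .$$

For a weight vector $w\in\mathbb R^n_{\ge0}$, let $F=\operatorname{top}(w)$ be the set of roles of largest weight, and let
$$\operatorname{val}(w)=\min_{\alpha_{-F}}\max_{\alpha_F}\;w\cdot Ru(\alpha).$$
The *relative core* is
$$K(r)=\{v\in V:\ w\cdot Rv\ge\operatorname{val}(w)\text{ for all }w\ge0\}.\tag{3}$$
The weights $w=\mathbf 1_S$ give the usual core conditions, applied to relative payoffs. The other weights account for coalitions in which only some members visibly deviate.

**Theorem 1.** *The set of stable outcomes is exactly $K(r)$. Every stable outcome has total payoff $W^*$. Moreover, $K(r')\subseteq K(r)$ whenever $r'>r$, and there is a critical relatedness $r^*\in[0,1]$ such that $K(r)\neq\emptyset$ if and only if $r\le r^*$.*

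Thus increasing relatedness never creates a stable outcome, whatever the game.

**The 2-person asymmetric PD game.** By playing C rather than D, role $i$ pays $c_i$ to give its partner $b_i$, where $b_i>c_i>0$. The gains from mutual cooperation are $v_1=b_2-c_1$ and $v_2=b_1-c_2$. Full cooperation is a stable outcome if and only if
$$\sigma(r)\le\frac{\min(v_1,v_2)}{\max(v_1,v_2)},\qquad
\sigma(r)=\frac{\rho}{2-\rho}=\begin{cases}\dfrac{1+(N-1)r}{N-1+r}&\text{(soft selection)},\\[2ex]\dfrac{Nr^2}{1+Nr-r^2}&\text{(hard selection)}.\end{cases}\tag{4}$$
In both cases $\sigma(r)\to r$ as $N\to\infty$ at fixed $r$. Hamilton's rule places a lower bound on relatedness, whereas (4) places an upper bound.

For example, Zhang et al. (2023) simulate $N=10$, $b_1=b_2=3$, $c_1=1/2$, $c_2=1$. For these values their equilibrium analysis excludes full cooperation when $1/6<r<1/3$ and predicts it for all $r>1/3$. In the present model, $r^*=31/41\approx0.76$ under soft selection and $r^*\approx0.83$ under hard selection. Cooperation is stable throughout their intermediate range and fails among the closest relatives.

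**The $n$-person asymmetric PD game.** Now the benefit $b_i$ is divided equally among the other $n-1$ players. Write $g_i=b_i-c_i>0$ and $[t]_+=\max(t,0)$.

**Proposition 1.** *Full cooperation is the only possible stable outcome. It is stable if and only if, for every nonempty proper $S\subset I$ with $s=|S|$,*
$$s\sum_{i\notin S}\Big(\frac{b_i}{n-1}-\frac{\rho g_i}{n}\Big)\ \ge\ \sum_{i\in S}\Big[c_i+\frac{s\rho g_i}{n}-\frac{(s-1)b_i}{n-1}\Big]_+ .\tag{5}$$

For $S=\{i\}$ this reads $v_i\ge\rho\bar v$, where $v_i=\sum_{j\ne i}b_j/(n-1)-c_i$. This gives (4). It also shows that any inequality among the gains $v_i$ forces $r^*<1$. For identical players, (5) follows from $\rho<1$, so $r^*=1$ for every group size and every $b>c$.

Larger coalitions matter as well. For $b=(10,30,1)$ and $c=(9,1,1/2)$, every player gains from full cooperation, yet (5) fails for $S=\{1,2\}$ at every $r$.

**Heterogeneous PGG.** Suppose that role $i$ either contributes nothing or pays $c_i$ to give every member $b_i/n$, where $b_i/n<c_i<b_i$. This is the preceding game with benefit $(n-1)b_i/n$ and cost $c_i-b_i/n$. Condition (5) becomes
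$$\frac sn\sum_{i\notin S}(b_i-\rho g_i)\ \ge\ \sum_{i\in S}\Big[c_i-\frac sn(b_i-\rho g_i)\Big]_+ .\tag{6}$$
Unequal shares, finitely many contribution levels and nonlinear benefits are covered by (3).

## Long-run evolution in Wright's island model

A stable outcome need not be reached, so we now follow the population through successive mutations. We use the standard rare-mutation process (Fudenberg and Imhof, 2006; Imhof and Nowak, 2010). When the resident is $x$, a single mutant $y$ is drawn from a kernel $\mathcal M(x,\cdot)$. It becomes the new resident with its exact fixation probability $\operatorname{fix}(y,x)$ in the island model. The strategy space $X$ carries the product topology and its Borel sets.

We assume that a mutation can attach any finite program to the parent's behavior, in the spirit of Chaitin (2012). A *modifier* $\varphi$ is an always-halting algorithm that receives a role and a history. It may read finitely many digits of the parent's lotteries, for all roles, at that history. It then either copies the parent's lottery or returns a rational lottery. This turns each strategy $x$ into a strategy $\varphi(x)$.

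Mutation is *open-ended* if
$$\inf_x\mathcal M(x,\{\varphi(x)\})>0\quad\text{for each modifier }\varphi .$$
There are countably many modifiers, so it suffices to draw one from any distribution with full support. The kernel is otherwise arbitrary, and may be strongly biased toward defection. So that algorithms can represent the game, we take the stage payoffs, $\varepsilon$ and $d$ to be rational in this section.

The process has a unique stationary distribution $\pi$. It gives the long-run fraction of time spent at each set of residents, from any initial state. Put
$$\mathcal E=(1-\omega)^{1/6}+\lambda+(\lambda G)^{-1/2}.\tag{7}$$
Thus $\mathcal E\to0$ means that interactions are long and that selection is weak but stronger than drift. No order is imposed on these limits.

**Theorem 2.** *Fix the game, $\varepsilon$, $N$, $d$, the life cycle and an open-ended mutation kernel.*

*(a) If $r\le r^*$, then for every $\zeta>0$ there is $C_\zeta$ such that, for all $\omega,\lambda,G$,*
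$$\pi\{x:\operatorname{dist}(U(x),K(r))\ge\zeta\}\le C_\zeta\,\mathcal E .$$

*(b) If $r>r^*$, then there is $c>0$ such that, for all sufficiently small $\mathcal E$, every resident is replaced with probability at least $c\lambda$ per mutation, and*
$$\pi\{x:\mathbf 1\cdot U(x)\le W^*-c\}\ge c .$$

*Hence the long-run mean total payoff tends to $W^*$ as $\mathcal E\to0$ if and only if $r\le r^*$.*

In the social dilemmas above, the failure in (b) goes all the way to universal defection. Define the *cooperation rate* of $x$ as the expected discounted frequency of intended C when everyone uses $x$, averaged over roles.

**Theorem 3.** *Consider the $n$-person PD or the PGG under the assumptions of Theorem 2. If (5), respectively (6), holds for every $S$, then the long-run cooperation rate tends to 1 as $\mathcal E\to0$. Otherwise, for every $\zeta>0$, the fraction of time during which the cooperation rate is below $\zeta$ stays bounded away from zero as $\mathcal E\to0$.*

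## Discussion

Kinship has two effects in long interactions. Any positive relatedness lets a rare mutant meet its own copies, and this is enough to remove inefficient residents. Higher relatedness also raises the share of an unrelated partner's gains that comes at the expense of the mutant's kin. In the 2-person game, a rare mutant that has identified its partner as a resident maximizes its own payoff minus $\sigma(r)$ times the partner's. In the poorer role, it prefers mutual defection to mutual cooperation exactly when (4) fails. The first effect imposes the same requirement at every $r>0$, while the second becomes more demanding as $r$ grows.

The conclusion of Zhang et al. (2023) that kinship can hinder cooperation among unequal partners therefore holds under natural selection with unrestricted strategies. Its cause and range differ from those in their rational-player model. In particular, cooperation does not recover at high relatedness.

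The theorems are asymptotic, and the constants obtained from the proofs are very large. Likewise, the fraction of time spent in defection is positive but may be small, and it depends on the mutation kernel. We assumed overlapping generations, weak selection, rare mutations and publicly observed actions. A single mutation may add a complex routine that acts in several roles. The results do not describe short interactions or organisms confined to short memories, where the mechanism of Zhang et al. may be the relevant one.

## Supplementary Materials

Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on the game, $\varepsilon$, $N$, $d$ and the life cycle. Norms are Euclidean. We write $K=K(r)$, with $\operatorname{dist}(v,\emptyset)=\infty$. A *routine* is a computable strategy with rational lotteries.

### Appendix A. Selection and fixation

Abbreviate $U^S=U^S(y,x)$ and $\Gamma=\Gamma_{y,x}$. Under $P_p$, each role belongs to $S$ with probability $p$. We may therefore subtract any fixed vector $v$ from all the $U^S$ in (2). This gives
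$$\Gamma(p)=q_I\,\mathbf 1\cdot R(U^I-v)-q_\emptyset\,\mathbf 1\cdot R(U^\emptyset-v)+\sum_{\emptyset\ne S\ne I}q_S\,(\mathbf 1_S-p\mathbf 1)\cdot R(U^S-v),\tag{A1}$$
where
$$q_I=\frac{P_p(I)}{np},\qquad q_\emptyset=\frac{P_p(\emptyset)}{n(1-p)},\qquad q_S=\frac{P_p(S)}{np(1-p)}\quad\text{otherwise}.$$
These are polynomials in $p$ that are strictly positive on $[0,1]$. Let $\underline q>0$ and $\overline q$ be common lower and upper bounds for them. Both $\Gamma$ and its derivative are bounded uniformly in $x,y,\omega$.

**Lemma 1.** *There are $C$ and $\lambda_0>0$ such that the following hold for all $x,y,\omega$ whenever $\lambda\le\lambda_0$ and $\lambda G\ge1$.*

*(a) $\operatorname{fix}(y,x)\le C\lambda\big([\Gamma(0)]_++\lambda+(\lambda G)^{-1/2}\big)$.*

*(b) If $\Gamma\ge\gamma>0$ on $[0,1]$ and $\lambda\le\gamma/C$, then $\operatorname{fix}(y,x)\ge\gamma\lambda/C$.*

The separation of time scales behind this lemma is classical (Ethier and Nagylaki, 1980; Rousset, 2004). We need bounds that are uniform in the strategies, and obtain them by the perturbed test function method.

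*Proof.* Let island $j$ contain $k_j$ mutants, and put $f_j=k_j/N$. Brackets $\langle\cdot\rangle$ denote averages over islands, so $p=\langle f\rangle$. Let $\mathcal L$ be the generator of the population process.

*Step 1: the drift of $p$.* Fill the roles at random from an island with $k$ mutants, and let $S$ be the set of mutant roles. Put
$$\Pi(k)=\tfrac1n\mathbb E[\mathbf 1\cdot U^S],\qquad \Pi^m(k)=\tfrac1n\mathbb E[\mathbf 1_S\cdot U^S].$$
These are the island's mean payoff and $k/N$ times a mutant's payoff.

Let $\beta_j$ be the probability that a vacancy on island $j$ goes to a mutant. Then $k_j$ rises at rate $(N-k_j)\beta_j$ and falls at rate $k_j(1-\beta_j)$, so $\mathcal Lp=\langle\beta\rangle-p$. At $\lambda=0$, $\beta_j$ equals $\beta^0_j=(1-d)f_j+dp$.

Each adult's chance of being the parent is its neutral chance times a factor whose first two $\lambda$-derivatives are bounded. Summing over mutants, and separately over residents, shows that the first two $\lambda$-derivatives of $\beta_j$ are $O(\beta_j^0(1-\beta_j^0))$. By concavity, $\langle\beta^0(1-\beta^0)\rangle\le p(1-p)$.

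The derivative of $\langle\beta\rangle$ at $\lambda=0$ is $\langle\Pi^m-f\Pi\rangle$ under soft selection. Under hard selection it is $\langle\Pi^m\rangle-\big\langle\beta^0\,((1-d)\Pi+d\langle\Pi\rangle)\big\rangle$. In both cases,
$$\mathcal Lp=\lambda\langle H(k_j,p)\rangle+O(\lambda^2p(1-p)),\qquad H(k,p)=\Pi^m(k)-\Big(\kappa\frac kN+(1-\kappa)p\Big)\Pi(k).\tag{A2}$$
We also have $\mathcal Lp=O(\lambda p(1-p))$.

At $\lambda=0$ the total jump rate is $2NG[(1-d)\langle f(1-f)\rangle+dp(1-p)]$. For small $\lambda$ it therefore lies between two positive multiples of $Gp(1-p)$.

*Step 2: a single island.* Let $\mathcal Q_p$ be the generator of one neutral island with $p$ held fixed. Since $M=Nd/(1-d)$, its upward and downward rates are $(1-d)/N$ times
$$(N-k)(k+Mp)\qquad\text{and}\qquad k(N-k+M(1-p)).$$
By detailed balance, its stationary law is
$$\nu_p(k)=\binom Nk\frac{(Mp)_k\,(M(1-p))_{N-k}}{(M)_N}.$$
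This is the law of $N$ draws from a Pólya urn. Hence $S$ has law $P_p$, and
$$\mathbb E\Big[\frac kN\,\Big|\,S\Big]=\frac1N\Big(|S|+(N-n)\frac{|S|+Mp}{n+M}\Big)=\frac\rho\kappa\,\frac{|S|}n+\Big(1-\frac\rho\kappa\Big)p .$$
For every vector $v$,
$$(\mathbf 1_S-p\mathbf 1)\cdot Rv=\mathbf 1_S\cdot v-\big(\rho|S|/n+(1-\rho)p\big)\,\mathbf 1\cdot v .$$
It follows that $\sum_k\nu_p(k)H(k,p)=p(1-p)\Gamma(p)$.

*Step 3: a corrected frequency.* For each $p\in[0,1]$, including the endpoints, $\mathcal Q_p$ has exactly one closed class. The linear map $(\psi,t)\mapsto\mathcal Q_p\psi-t$, on functions with $\psi(0)=0$ and constants $t$, is therefore invertible. So there is a unique $\psi(k,p)$ with
$$\mathcal Q_p\psi=p(1-p)\Gamma(p)-H,\qquad\psi(0,p)=0 .$$
By Cramer's rule, $\psi$ and its first two $p$-derivatives are bounded uniformly in $x,y,\omega$.

Put $Z=p+\lambda\langle\psi(k_j,p)\rangle$. Since $\psi(0,p)=0$, we have $\langle\psi\rangle=O(p)$. For small $\lambda$ it follows that $p/2\le Z\le2p$, and every jump satisfies $1/(2NG)\le|\Delta Z|\le2/(NG)$. Moreover,
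$$\mathcal L\langle\psi\rangle=\langle\mathcal Q_p\psi\rangle+O\big((\lambda+1/G)\,p(1-p)\big).$$
Indeed, replacing $\beta$ by $\beta^0$ costs $O(\lambda p(1-p))$. So does the term $\langle\partial_p\psi\rangle\mathcal Lp$. The remaining terms are $O(G^{-2})$ per jump. Combining this with (A2) and $1/G\le\lambda$ gives
$$\mathcal LZ=\lambda p(1-p)\,[\Gamma(p)+O(\lambda)].$$

For $|t|\le1$ we have $t-t^2\le1-e^{-t}\le t-t^2/3$. Hence, for $0<a\le G$,
$$\mathcal L(1-e^{-aZ})=ae^{-aZ}p(1-p)\big[\lambda\Gamma(p)+O(\lambda^2)-\Theta a/G\big],\tag{A3}$$
where $\Theta$ lies between two positive constants $\underline\Theta$ and $\overline\Theta$.

*Step 4: optional stopping.* Initially $p=1/(NG)$. Let $Z_0$ be the initial value of $Z$. Both choices of $a$ below are at most $G$ if $\lambda_0$ is small.

For (b), take $a=\gamma\lambda G/(2\overline\Theta)$. By (A3), $1-e^{-aZ}$ is a submartingale. It is zero at extinction and at most 1 at fixation. Thus $\operatorname{fix}(y,x)\ge1-e^{-aZ_0}\ge\gamma\lambda/C$.

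For (a), put $p_*=(\lambda G)^{-1/2}$ and
$$a=\lambda G\big([\Gamma(0)]_++C(p_*+\lambda)\big)/\underline\Theta$$
with $C$ large. Then $1-e^{-aZ}$ is a nonnegative supermartingale until $p\ge p_*$, and this must happen for the mutant to fix. Using $t/(1-e^{-t})\le1+t$, we obtain
$$\operatorname{fix}(y,x)\le\frac{aZ_0}{1-e^{-ap_*/2}}\le\frac2{NG}\Big(a+\frac2{p_*}\Big).$$
Since $1/(Gp_*)=\lambda p_*$, this proves (a). ∎

### Appendix B. A strategy that resists every coalition

**Lemma 2.** *For every $v\in K$ there is a strategy $x^v$ such that, for all $\omega$, $y$ and $S$,*
$$|U(x^v)-v|\le C(1-\omega)^{1/6},\qquad \mathbf 1_S\cdot R\big(U^S(y,x^v)-v\big)\le C(1-\omega)^{1/6}.$$
*If the parameters are rational and $K\ne\emptyset$, then $v$ can be chosen so that $x^v$ is a routine.*

The construction combines review strategies (Radner, 1985) with the approachability argument of Blackwell (1956).

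*Proof.* Write $v=\sum_k\theta_ku(\alpha^{(k)})$ as a convex combination over pure intended profiles. Form a *target sequence* by choosing, at step $t$, an index $k$ that maximizes $t\theta_k$ minus the number of earlier uses of $k$. After each step these deficits exceed $-1$ and sum to zero. The partial sums of $u-v$ along the sequence are therefore bounded.

*The strategy.* Divide time into blocks of lengths $1,2,3,\dots$, and start afresh in each block. In a block of length $m$, let $F_t$ be the set of roles that have been *flagged* before round $t$, with $F_1=\emptyset$. Flagged roles intend a fixed action. The others are prescribed lotteries $\alpha^t_{-F_t}$.

Let $\hat u^t=u(a^t_{F_t},\alpha^t_{-F_t})$. This is the payoff computed from the executed actions of the flagged roles and the prescribed lotteries of the rest. The prescriptions are as follows.

- If $F_t=\emptyset$, use the $t$-th term of the target sequence.
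- If $F_t=F\neq\emptyset$, then for each $T\supseteq F$ let $Q^F_T$ be the sum of $\mathbf 1_T\cdot R(\hat u^\tau-v)$ over the earlier rounds $\tau$ of the block with $F_\tau=F$. Put $w=\sum_{T\supseteq F}[Q^F_T]_+\mathbf 1_T$. Choose rational lotteries such that
$$\max_{\alpha_F}\ w\cdot R\big(u(\alpha_F,\alpha^t_{-F})-v\big)<1.\tag{B1}$$

Such lotteries exist. Indeed, $F\subseteq\operatorname{top}(w)$, so (3) provides lotteries for which the left side is at most 0, and these can be approximated by rational ones.

To define flagging, start from $\hat u^t$ and replace the prescribed lotteries by the executed actions one at a time, in order of the roles. Let $e^t_j$ be the change caused by replacing that of role $j$, and put $e_j^t=0$ for $j\in F_t$. Then
$$u(a^t)=\hat u^t+\sum_je^t_j .$$
Role $j$ is flagged for the rest of the block once $|\sum_{\tau\le t}e^\tau_j|>m^{2/3}$. Consequently $|\sum_te^t_j|\le m^{2/3}+C$ always holds.

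*One block.* Let the roles in $S$ use any strategy and the others use $x^v$. Condition on the history before the block.

If $j\notin S$ is unflagged, it follows its prescription, independently of the other current actions given the past. Thus the $e^t_j$ are bounded martingale differences. By Chebyshev's inequality, some role outside $S$ is flagged with probability at most $Cm/m^{4/3}=Cm^{-1/3}$.

Now fix $F\ne\emptyset$. For vectors $Q$ and $g$ we have $|[Q+g]_+|^2\le|[Q]_+|^2+2[Q]_+\cdot g+|g|^2$. By (B1), in a round with $F_t=F$ the conditional expected increase of $\sum_T[Q^F_T]_+^2$ is at most $2+C$. In other rounds this sum does not change. At the end of the block, therefore, $\mathbb E[Q^F_T]_+\le C\sqrt m$.

If no role outside $S$ is flagged, then
$$\sum_t\mathbf 1_S\cdot R(u(a^t)-v)\le C+\sum_{\emptyset\ne F\subseteq S}[Q^F_S]_++Cm^{2/3}.$$
Otherwise the left side is at most $Cm$. Its expectation is thus at most $Cm^{2/3}$. For $S=\emptyset$, the same decomposition gives $|\mathbb E\sum_t(u(a^t)-v)|\le Cm^{2/3}$.

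*Discounting.* The first $t$ rounds consist of $O(\sqrt t)$ complete blocks and $O(\sqrt t)$ further rounds. The two expected sums over these rounds are therefore at most $Ct^{5/6}$. Summation by parts and Jensen's inequality bound the discounted averages by
$$C(1-\omega)^2\sum_t\omega^{t-1}t^{5/6}\le C(1-\omega)^{1/6}.$$

*Computability.* With rational parameters, the set of weights $(\theta_k)$ that give a point of $K$ is defined by a first-order formula with rational coefficients. By Tarski's transfer principle for real closed fields, this set contains an algebraic point if it is nonempty. All comparisons above are then between algebraic numbers and are decidable. In (B1), take the first solution in a fixed enumeration of the rational lotteries. ∎

### Appendix C. Hidden handshakes

Label two actions of each role $+1$ and $-1$, and label the rest $0$. Divide the first $L=J\ell$ rounds into $J$ windows of length $\ell$. A *key* consists of one window and signs $\xi_{it}=\pm1$ for $i\in I$ and $1\le t\le\ell$.

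Role $i$ *signs* if it intends the action labeled $\xi_{it}$ in the $t$-th round of the window, for every $t$. It *countersigns* if it intends $-\xi_{it}$ instead. Its score is the average, over the window, of $\xi_{it}$ times the label of its executed action. It is read as *positive* if the score exceeds $(1-\varepsilon)/2$, as *negative* if the score is below $-(1-\varepsilon)/2$, and as *silent* otherwise.

A signer's score has mean $1-\varepsilon$ and variance at most $1/\ell$, whatever the others do. It is therefore read as positive except with probability at most $\eta_\ell=4/((1-\varepsilon)^2\ell)$. Likewise, a countersigner is read as negative except with probability at most $\eta_\ell$.

Given a strategy $x$ and a key, let $\mathbb E^S$ refer to the play in which the roles in $S$ sign and all other moves follow $x$. Note that $\mathbb E^\emptyset$ does not depend on the key.

**Lemma 3.** *For every $\eta>0$ there are $\ell$ and $J$, with $\eta_\ell\le\eta$, such that the following holds. For every strategy $x$ and every vector-valued function $f$ of the first $L$ rounds with $|f|\le1$, some key satisfies, for all $S\subseteq I$:*

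*(i) with probability at least $1-\eta$, the roles in $S$ are read as positive and the others as silent;*

*(ii) $|\mathbb E^Sf-\mathbb E^\emptyset f|\le\eta$.*

The number of keys does not depend on $x$. The proof uses the principle that few of many noisy inputs can influence a bounded outcome (Fudenberg et al., 1998; Al-Najjar and Smorodinsky, 2000). Hiding keyed messages in noise is also the idea of covert communication (Bash et al., 2013).

*Proof.* Draw the key uniformly and fix $S$. The signs of a role $i\notin S$ do not affect play. Given the window and the play, its score is an average of $\ell$ independent centered terms bounded by 1. Hence the failure probability in (i), averaged over keys, is at most $n\eta_\ell$.

Next fix the signs. Let $\Lambda_j$ be the likelihood ratio, relative to undisturbed play, of the play in which $S$ signs in window $j$. Every action of role $i$ has probability at least $\varepsilon/|A_i|$, so
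$$\Lambda_j\le\Lambda^*:=(\max_i|A_i|/\varepsilon)^{n\ell}.$$
The ratio $\Lambda_j$ is determined by the end of window $j$, and has conditional mean 1 given the history before that window. Thus the variables $\Lambda_j-1$ are orthogonal under $\mathbb E^\emptyset$, with second moments at most $\Lambda^*$. Bessel's inequality, applied to each coordinate of $f$, gives
$$\sum_{j=1}^J\big|\mathbb E^\emptyset[(\Lambda_j-1)f]\big|^2\le\Lambda^* .$$
The error in (ii) therefore averages at most $\sqrt{\Lambda^*/J}$.

Summed over all $S$, the two errors average at most $2^n\big(n\eta_\ell+\sqrt{\Lambda^*/J}\big)$. Choose $\ell$, and then $J$, so that this is at most $\eta$. Some key does at least as well as the average. ∎

Define the *deficit* of $v\in V$ as $\delta(v)=(1-\rho)(W^*-\mathbf 1\cdot v)\ge0$. Then $\mathbf 1\cdot R(v'-v)=\delta(v)-\delta(v')$.

The next lemma shows that every resident whose payoff is far from $K$ can be displaced. The mutant can also carry a dormant routine for later mutants to activate.

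**Lemma 4.** *For every $\zeta>0$ there are $\gamma>0$ and a profile $z$ of rational lotteries, with $\delta_0:=\delta(u(z))>0$, that have the following property. For every $\eta>0$ and every routine $x^\circ$, there are $\ell$, $J$, $\omega_0<1$ and a finite set $\Phi$ of modifiers such that, whenever $\omega\ge\omega_0$ and $\operatorname{dist}(U(x),K)\ge\zeta$, some $y=\varphi(x)$ with $\varphi\in\Phi$ satisfies:*

*(i) $\Gamma_{y,x}\ge\gamma$ on $[0,1]$;*

*(ii) $|U(y)-u(z)|\le\eta$;*

*(iii) $y$ has a key, and it starts $x^\circ$ in round $L+1$ whenever some role is read as negative. Moreover, $\eta_\ell\le\eta$.*

*In the PD, $z$ can be chosen so that all roles intend C with the same probability.*

*Proof.* *Choice of constants.* Every $v\in V\setminus K$ strictly violates (3) for some $w\ne0$. The function $\operatorname{val}$ is continuous on each set where $\operatorname{top}(w)$ is constant. We may therefore take $w$ rational with $\max_iw_i=1$.

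By compactness there are $\gamma_0>0$ and finitely many such weights with the following property. Every $v\in V$ at distance at least $\zeta$ from $K$ satisfies
$$w\cdot Rv\le\operatorname{val}(w)-2\gamma_0\tag{C1}$$
for one of them.

The continuous function $\delta(u(\alpha))$ takes the value zero and also positive values, on a connected domain. So we can choose a rational $z$ with
$$0<\delta_0<\gamma_0\,\underline q/(4\overline q).$$
In the PD, a common cooperation probability close to 1 will do. Put $\gamma=\underline q\,\delta_0/2$.

*A profitable coalition.* Given $x$, choose $w$ that satisfies (C1) at $v=U(x)$, and let $F=\operatorname{top}(w)$. Define the *attack*, which begins in round $L+1$, as follows. Roles outside $F$ follow $x$. At each history $h$, the roles in $F$ intend a pure profile $\alpha_F$ with
$$w\cdot Ru(\alpha_F,x_{-F}(h))\ge\operatorname{val}(w)-\gamma_0 .$$
Any sufficiently accurate best reply will do. A fixed algorithm finds one from finitely many digits of $x(h)$, so all roles in $F$ select the same profile.

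For a history $h$ of length $L$, let $Y(h)$ be the normalized continuation payoff of the attack, and let $Y_0(h)$ be that of following $x$. Put $Y=\mathbb E^\emptyset Y(h)\in V$. Then $w\cdot R(Y-U(x))\ge\gamma_0$.

We have $w=\int_0^1\mathbf 1_{\{i:\,w_i>t\}}\,dt$, and each of these level sets contains $F$. Hence some $T\supseteq F$ satisfies
$$\mathbf 1_T\cdot R(Y-U(x))\ge\gamma_0.\tag{C2}$$

Call $x$ *wasteful* if $\delta(U(x))\ge2\delta_0$. If $x$ is not wasteful, then
$$\mathbf 1\cdot R(Y-U(x))\le\delta(U(x))<\gamma_0/2 .$$
In that case (C2) gives $T\ne I$, and
$$(\mathbf 1_T-p\mathbf 1)\cdot R(Y-U(x))\ge\gamma_0/2\qquad\text{for all }p\in[0,1].\tag{C3}$$

*The mutant.* Take $\ell$ and $J$ from Lemma 3 with a small accuracy $\eta'\le\eta$. Choose the key for $f=(Y(h),Y_0(h))/C$, where $C$ makes $|f|\le1$. During the first $L$ rounds, $y$ signs and otherwise follows $x$. Afterwards it applies the first of these rules that is relevant.

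1. If some role is read as negative, start $x^\circ$.
2. If all roles are read as positive, play $z$ forever.
3. If $x$ is not wasteful and exactly the roles in $T$ are read as positive, play the attack.
4. Otherwise follow $x$.

The modifier is specified by the key, $w$, $T$, and whether rule 3 is included. It therefore belongs to a finite set that does not depend on $x$ or $\omega$. Property (iii) holds by construction.

By Lemma 3, the following hold up to errors $O(\eta'+1-\omega^L)$:

- $U^I=u(z)$;
- $U^T=Y$ if $x$ is not wasteful;
- $U^S=U(x)$ in every other case.

Insert these in (A1) with $v=U(x)$. If $x$ is wasteful, the main term is
$$q_I\,(\delta(U(x))-\delta_0)\ge\underline q\,\delta_0 .$$
If $x$ is not wasteful, (C3) shows that the main term is at least
$$\underline q\,\gamma_0/2-\overline q\,\delta_0\ge\underline q\,\gamma_0/4\ge\underline q\,\delta_0 .$$
Choosing $\eta'$ small, and then $\omega_0$ close to 1, gives (i) and (ii). ∎

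### Appendix D. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Let $v\in K$. Lemma 2 and (A1) at $p=0$ give
$$0\le\sup_y\Gamma_{y,x^v}(0)\le C(1-\omega)^{1/6},\tag{D1}$$
where the lower bound comes from $y=x^v$. Also $U(x^v)\to v$. So $v$ is stable.

If $v\notin K$, then $v$ has positive distance from the closed set $K$. By Lemma 4(i), for $\omega$ near 1, every strategy with payoff near $v$ admits a mutant with invasion fitness at least $\gamma$. So $v$ is not stable.

Taking $w=\mathbf 1$ in (3) shows that $\mathbf 1\cdot v=W^*$ on $K$.

For monotonicity, put $w'=Rw$. Since $R$ is symmetric, $w\cdot Rv=w'\cdot v$. Also $\operatorname{top}(w')=\operatorname{top}(w)=:F$. The constraint in (3) becomes
$$w'\cdot v\ge\min_{\alpha_{-F}}\max_{\alpha_F}w'\cdot u(\alpha),$$
which does not involve $\rho$. Since $w=w'+\frac{\rho}{1-\rho}\overline{w'}\,\mathbf 1$, it is imposed exactly for those $w'$ with
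$$(1-\rho)\min_iw'_i+\rho\,\overline{w'}\ge0 .$$
The left side is nondecreasing in $\rho$. Raising $r$ therefore only adds constraints.

Let $r^*$ be the supremum of the values of $r$ with $K(r)\neq\emptyset$, or 0 if there are none. If $0<r^*<1$, the nested compact sets $K(r)$ with $r<r^*$ have a common point. This point lies in $K(r^*)$, because for fixed $w$ both sides of (3) are continuous in $\rho$. ∎

*Proof of Theorem 2.* Constants may now also depend on $\zeta$ and $\mathcal M$. For fixed $\lambda$ and $G$, all fixation probabilities have a common positive lower bound. A modifier that ignores its parent therefore gives Doeblin's condition. So $\pi$ exists, is unique and describes long-run time averages. We may assume that $\mathcal E$ is small, since otherwise (a) holds after enlarging $C_\zeta$.

Let $\mathcal J(x,dy)=\operatorname{fix}(y,x)\,\mathcal M(x,dy)$. Stationarity says that, for every Borel set $\mathcal B$,
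$$\int\mathcal J(x,\mathcal B)\,\pi(dx)=\int_{\mathcal B}\mathcal J(x,X)\,\pi(dx).$$
Hence, if $\mathcal J(x,\mathcal B)\ge c\lambda$ for all $x$ in a Borel set $\mathcal A$, then
$$c\lambda\,\pi(\mathcal A)\le\pi(\mathcal B)\sup_{x\in\mathcal B}\mathcal J(x,X)\le C\lambda\,\pi(\mathcal B).\tag{D2}$$
The last inequality is Lemma 1(a).

Suppose that a modifier from a fixed finite set turns $x$ into a mutant in $\mathcal B$ whose $\Gamma$ exceeds a fixed positive number on $[0,1]$. Then open-endedness and Lemma 1(b) give $\mathcal J(x,\mathcal B)\ge c\lambda$. This is how the hypothesis of (D2) is checked below.

(a) Choose $v\in K$ such that $x^v$ is a routine. Apply Lemma 4 with $x^\circ=x^v$ and a small $\eta$. Let $\mathcal A_0=\{x:\operatorname{dist}(U(x),K)\ge\zeta\}$, and for $x\in\mathcal A_0$ let $y$ be the mutant given by the lemma.

Define a second mutant $y'$. It countersigns with the key of $y$, and intends a fixed action in the other rounds up to $L$. It then starts $x^v$, whatever has happened. There are finitely many such $y'$, and each is produced by a modifier that ignores its parent.

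In a group of $y$ and $y'$ players that contains at least one $y'$, everyone starts $x^v$ with probability at least $1-\eta$. So, for $\omega$ near 1,
$$U^S(y',y)=v+O(\eta)\quad(S\ne\emptyset),\qquad U^\emptyset(y',y)=u(z)+O(\eta).$$
Since $\delta(v)=0$, (A1) gives $\Gamma_{y',y}\ge\underline q\,\delta_0-O(\eta)$. We fix $\eta$ so that this is at least $\underline q\,\delta_0/2$.

The first $L$ rounds have weight at most $L(1-\omega)$, and Lemma 2 applies after every history of length $L$. As in (D1), $y'$ therefore belongs to
$$\mathcal A_2=\Big\{x':\ \sup_{x''}\Gamma_{x'',x'}(0)\le C'(1-\omega)^{1/6}\Big\},$$
where $C'$ depends on $L$. By Lemma 1(a), $\mathcal J(\cdot,X)\le C\lambda\mathcal E$ on $\mathcal A_2$.

For small $c>0$, the set $\mathcal A_1=\{x':\mathcal J(x',\mathcal A_2)\ge c\lambda\}$ contains all the first mutants $y$. Applying (D2) twice gives
$$\pi(\mathcal A_0)\le C\,\pi(\mathcal A_1)\le C_\zeta\,\mathcal E .$$

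(b) Now $K=\emptyset$, so Lemma 4 applies to every $x$. For small $\eta$, the mutant lies in $\mathcal B=\{y:\delta(U(y))\ge\delta_0/2\}$. It differs from $x$ because $\Gamma_{x,x}=0$. Thus every resident is replaced by a member of $\mathcal B$ with probability at least $c\lambda$. Applying (D2) with $\mathcal A=X$ gives $\pi(\mathcal B)\ge c/C$. ∎

### Appendix E. The PD game and the PGG

The PGG is a special case of the $n$-person PD, so we treat the latter. Payoffs are additive. When role $i$ changes its intention from D to C, the vector $Ru$ changes by $(1-\varepsilon)B_i$, where
$$(B_i)_i=-c_i-\frac{\rho g_i}n\le-c_i,\qquad (B_i)_j=\frac{b_i}{n-1}-\frac{\rho g_i}n>0\quad(j\ne i),\qquad\mathbf 1\cdot B_i=(1-\rho)g_i>0.\tag{E1}$$

*Proof of Proposition 1.* Only full cooperation attains $W^*$. Let $v$ be its payoff vector.

Take $w=\mathbf 1_S$ in (3). By (E1), the roles outside $S$ attain the minimum by defecting. The constraint is therefore
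$$\sum_{i\in I}\mathbf 1_S\cdot B_i\ge\sum_{i\in S}[\mathbf 1_S\cdot B_i]_+ ,$$
which rearranges to (5).

Conversely, assume (5). Take $w\ge0$ with $\max_iw_i=1$, and let all roles outside $\operatorname{top}(w)$ defect. Each level set $T$ of $w$ contains $\operatorname{top}(w)$, so all roles outside $T$ defect. Whatever $\operatorname{top}(w)$ does, we then have $\mathbf 1_T\cdot Ru\le\mathbf 1_T\cdot Rv$. This follows from (5) if $T\ne I$, and from efficiency if $T=I$. Integrating over the level sets gives $\operatorname{val}(w)\le w\cdot Rv$. ∎

*Proof of Theorem 3.* The total payoff is an affine function of the roles' cooperation rates, with positive coefficients. The first assertion thus follows from Theorem 2(a) and Proposition 1.

Now suppose $K=\emptyset$. We construct a chain of advantageous mutations, of bounded length, from any resident to near-universal defection. Let $\theta_0$ be the common cooperation probability in the profile $z$ of Lemma 4. Fix a large integer $m$, and put $\theta_k=(1-k/m)\theta_0$ for $0\le k\le m$. Then fix a small $\eta>0$.

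The routine $x^k$ announces its *rank* $k$ by intending C with probability $k/m$ for $\ell'$ rounds. All players estimate all ranks from the executed actions by the same rule. For large $\ell'$, every estimate is correct with probability at least $1-\eta$. From then on:

- a role that is alone at the highest estimated rank intends D;
- a role that is alone at the lowest estimated rank intends C;
- every other role intends C with probability $\theta_{k'}$, where $k'$ is the lowest estimated rank.

Given any resident $x$, let $y^0$ be the mutant of Lemma 4 with $x^\circ=x^0$. For $k\ge1$, let $y^k$ countersign with the key of $y^0$, intend D in the other rounds up to $L$, and then start $x^k$. Only finitely many modifiers are involved.

Consider the mutant $y^{k+1}$ among residents $y^k$, with $\omega$ near 1. Apply (A1), taking for $v$ the payoff when everyone cooperates with probability $\theta_k$. Up to a total error $O(\eta)$, there are three kinds of contribution.

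- A group consisting entirely of mutants cooperates with probability $\theta_{k+1}$. It contributes at least $-C/m$.
- A lone mutant in role $i$ defects. By (E1), this contributes
$$-q_{\{i\}}(1-\varepsilon)\,\theta_k\,(\mathbf 1_{\{i\}}-p\mathbf 1)\cdot B_i\ \ge\ \underline q\,(1-\varepsilon)\,\theta_k\,c_i .$$
- A lone resident in role $i$ cooperates. This contributes
$$q_{I\setminus\{i\}}(1-\varepsilon)(1-\theta_k)\big((1-p)\mathbf 1-\mathbf 1_{\{i\}}\big)\cdot B_i\ \ge\ \underline q\,(1-\varepsilon)(1-\theta_k)\,c_i .$$

For $n=2$, the last two effects occur in the same group, and they add because payoffs are additive. Hence, on $[0,1]$,
$$\Gamma_{y^{k+1},y^k}\ge\underline q\,(1-\varepsilon)\sum_ic_i-C/m-O(\eta).$$
For large $m$ and small $\eta$ this is a positive constant. Since $\theta_m=0$, the cooperation rate of $y^m$ is $O(\eta)$, which we may make smaller than $\zeta$.

Let $\mathcal A_{m+1}$ be the set of strategies with cooperation rate below $\zeta$. For $k=m,\dots,0$, let $\mathcal A_k=\{x:\mathcal J(x,\mathcal A_{k+1})\ge c\lambda\}$. For small $c$, backward induction gives $y^k\in\mathcal A_{k+1}$ for every $k$, and then $\mathcal A_0=X$. Applying (D2) $m+1$ times yields $\pi(\mathcal A_{m+1})\ge(c/C)^{m+1}$. This bound does not depend on $\omega$, $\lambda$ or $G$. ∎
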